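\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Minimal practically state-independent tests of contextuality:\\ 8 observables, or 9 for a qutrit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many projective measurements are needed to reveal the contextuality of every state of a $d$-level system other than the maximally mixed one. The answer is eight for all $d\geq 4$ and nine for $d=3$. The lower bounds allow any number of outcomes, projectors of any rank and any inequality. The same method shows that a Kochen-Specker contradiction requires at least nine observables in every Hilbert space, so the Peres-Mermin square is minimal.
\end{abstract}

\maketitle

Quantum measurements are contextual when their statistics cannot be explained by outcomes that are fixed independently of which compatible measurements accompany them. Four observables can exhibit this effect \cite{CHSH}, or five on a qutrit \cite{KCBS}, but only for sufficiently pure states. Kurzy\'nski and Kaszlikowski \cite{KK} found that nine suitably oriented observables suffice for every qutrit state except $\openone/3$, and called their test practically state-independent. Let $n(d)$ be the least $n$ such that every state $\rho\neq\openone/d$ on $\mathbb{C}^d$ is contextual for some $n$ projective measurements, which may depend on $\rho$. Their result reads $n(3)\leq 9$. Here we prove that
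\begin{equation}\label{main}
n(3)=9,\qquad n(d)=8\quad\text{for all } d\geq 4.
\end{equation}

Most optimality results since the work of Kochen and Specker (KS) \cite{KS} count rays. A KS set needs 18 of them \cite{XCG,BWX}, and a state-independent inequality needs 13 \cite{YO,CKP}. For projectors of arbitrary rank, Xu, Yu and Kleinmann \cite{XYK} showed that the maximally mixed state violates no inequality based on an exclusivity graph with at most eight vertices. These results do not determine $n(d)$. They allow the maximally mixed state to saturate an inequality that its neighbors violate, and they concern orthogonality, which is only one way for projectors to commute.

Less is known when general observables are counted. The Peres-Mermin square \cite{Peres,Mermin} gives a KS contradiction, and a state-independent inequality \cite{C08}, with nine observables. Holweck and Saniga \cite{HS} proved it minimal among configurations in which all contexts have equal size and each observable lies in two contexts. We prove its minimality with no assumption on the contexts, the number of outcomes or the dimension.

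We begin with the eight-observable test, which is a short step from known constructions. The main work lies in the lower bounds. For these we derive three rules that simplify a set of measurements, and we classify the small compatibility graphs that remain. We then apply the classification to KS contradictions and compare the two kinds of state independence.

Consider the two-qubit observables
\begin{eqnarray}
A_1=\sigma_x\otimes\openone, &\quad& A_2=\openone\otimes\sigma_x,\nonumber\\
A_3=\sigma_z\otimes\openone, &\quad& A_4=\openone\otimes\sigma_z,\nonumber
\end{eqnarray}
and $B_i=A_iA_{i+1}$, with indices modulo four. The triples $\{A_i,A_{i+1},B_i\}$ are compatible, and so are the pairs $\{B_1,B_3\}$ and $\{B_2,B_4\}$. Every non-contextual theory obeys
\begin{equation}\label{ineq}
\sum_{i=1}^4\langle A_iA_{i+1}B_i\rangle+\big|\langle B_2B_4\rangle-\langle B_1B_3\rangle\big|\leq 4.
\end{equation}
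By convexity it is enough to check definite values $a_i,b_i=\pm1$. If all four triple products equal 1, then $b_1b_3=a_1a_2a_3a_4=b_2b_4$ and the last term vanishes. Otherwise the sum and the last term are each at most 2. This is the Peres-Mermin inequality with one observable replaced by a constant. Such truncations appear in Ref.~\cite{C08} as state-dependent tests, and we claim no novelty for the inequality itself.

For $d=4m+r$, with $m\geq1$ and $0\leq r\leq3$, replace each observable $O$ by $(O\otimes\openone_m)\oplus\openone_r$. This way of padding is used, for example, in Ref.~\cite{Camalet}. All triple products equal $\openone$, and
\begin{equation}
B_2B_4-B_1B_3=2S,\quad S=(\sigma_y\otimes\sigma_y\otimes\openone_m)\oplus 0_r.\nonumber
\end{equation}
The left side of (\ref{ineq}) is therefore $4+2|\Tr(\rho S)|$. The operator $S$ has the eigenvalues $1$ and $-1$, each $2m$ times, and $r$ zeros. Let $\lambda_1\geq\dots\geq\lambda_d$ be the eigenvalues of $\rho$. As in Ref.~\cite{KK}, we rotate the measurements to align the ordered eigenbases of $S$ and $\rho$. Then
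\begin{equation}\label{viol}
\Tr(\rho S)=\sum_{j=1}^{2m}(\lambda_j-\lambda_{d+1-j})\geq\lambda_1-\lambda_d,
\end{equation}
which is positive unless $\rho=\openone/d$. Hence $n(d)\leq8$ for $d\geq4$.

Let us now set up the lower bounds. A measurement $u$ is a finite set of nonzero projectors $P^u_a$ that sum to $\openone$. A family of measurements has a compatibility graph $G$, in which two measurements are adjacent if they commute. We write $N(u)$ for the set of neighbors of $u$. A context $C$ is a clique of $G$, possibly empty, and for a joint outcome $y$ of $C$ we write $P_y$ for the product of the corresponding projectors.

An assignment $x$ selects one outcome of every measurement, and $x_C$ is its restriction to $C$. A state $\rho$ is non-contextual if some distribution over assignments has the marginals $\Tr(\rho P_y)$ on all contexts. Such a distribution also serves any experiment that uses only some of the contexts. As in (\ref{ineq}), every quantity whose value is compared between contexts is counted as a measurement.

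A \emph{witness} is a collection of real functions $f_C$ with
\begin{equation}
f(x)=\sum_C f_C(x_C)\geq0\quad\text{for all assignments } x.\nonumber
\end{equation}
Its operator is $F=\sum_C\sum_y f_C(y)P_y$, and non-contextual states satisfy $\Tr(\rho F)\geq0$. We call a family \emph{tame} if for every witness
\begin{equation}\label{tame}
\Tr F>0\quad\text{or}\quad F=0.
\end{equation}
This excludes a violation by $\openone/d$. It also excludes a nonzero traceless $F$, which is the mechanism behind both (\ref{viol}) and the test of Ref.~\cite{KK}. We will prove the following statement.

(I) \emph{Every family of at most seven measurements on $\mathbb{C}^d$ is tame, and so is every family of eight measurements on $\mathbb{C}^3$.}

To see that (I) gives (\ref{main}), fix $d$. Each measurement has at most $d$ outcomes, so the families in (I) have finitely many possible graphs and numbers of outcomes. For each possibility the non-contextual statistics form a polytope with integer vertices. It is defined by finitely many integer-valued witnesses, whose constant terms are carried by the empty context. Let $L$ be the largest value of $\sum_C\max|f_C|$ among all these witnesses.

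For any of them and any choice of projectors, $\|F\|\leq L$ and $\Tr F$ is an integer. By (\ref{tame}), either $F=0$ or
\begin{equation}
\Tr(\rho F)\geq \frac1d-L\,\|\rho-\openone/d\|_1 .\nonumber
\end{equation}
Thus every state in the ball $\|\rho-\openone/d\|_1\leq1/(dL)$ is non-contextual for \emph{all} the families in (I). This gives $n(d)\geq8$ and $n(3)\geq9$, and (\ref{main}) follows from (\ref{viol}) and Ref.~\cite{KK}.

The proof of (I) needs some graph terminology. Squares and pentagons are induced cycles of length four and five. A graph is chordal if it has no induced cycle of length four or more. A vertex $u$ is \emph{simplicial} if $N(u)$ is a clique. It is \emph{dominated} by $v\neq u$ if the two are not adjacent and $N(u)\subseteq N(v)$. We use two classical facts. Every nonempty chordal graph has a simplicial vertex \cite{Dirac}. If $G$ is chordal, then every state is non-contextual \cite{Vorobev,RSKK}, so every witness has $F\geq0$. Our three rules are as follows.

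(A) \emph{If $G-K$ is chordal for some clique $K$, then the family is tame.}

Take a witness and fix $x_K=y$. This gives a witness for the measurements outside $K$, whose operator $F^y$ is positive semidefinite. Multiplying by $P_y$ on the right replaces each projector of a measurement in $K$ by 0 or 1, according to $y$. Hence $FP_y=F^yP_y$, and
\begin{equation}
F=\sum_y F^yP_y.\nonumber
\end{equation}
A product of two positive semidefinite operators has nonnegative trace, and the trace vanishes only if the product does. This proves (\ref{tame}).

(B) \emph{If $u$ is simplicial and the family without $u$ is tame, then the whole family is tame.}

Write $f=f_0+g$, where $g$ collects the contexts containing $u$. Then $g$ is a function on the single context $N(u)\cup\{u\}$. Let $h$ be its minimum over $x_u$, a function on the context $N(u)$. Now $f_0+h$ is a witness for the family without $u$, and $g-h$ is a nonnegative function on one context. The operators of both satisfy (\ref{tame}), and so does their sum $F$.

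(C) \emph{If $u$ is dominated by $v$, then $u$ can be replaced by a measurement that commutes with $N(u)$ and with $v$, in such a way that the old family is tame whenever the new one is.}

Let $\mathcal N$ be the algebra generated by $\openone$ and the projectors of $N(u)$. By the structure theorem for finite-dimensional $*$-algebras, $\mathbb{C}^d=\bigoplus_k H_k\otimes H_k'$, where $\mathcal N$ acts on the first factors and its commutant on the second. The projectors $Z_k$ onto the summands belong to $\mathcal N$ and commute with it. They also commute with $v$, because $v$ commutes with $\mathcal N$. We replace $u$ by $\{Z_k\}$.

Each $P^u_a$ lies in the commutant, so for all $X\in\mathcal N$
\begin{equation}\label{fact}
\Tr(Z_kP^u_aX)=q(a|k)\,\Tr(Z_kX),
\end{equation}
where $q(a|k)=\Tr(Z_kP^u_a)/\Tr Z_k$. The operator of a witness for the old family has the form
\begin{equation}
F=F_*+\sum_aP^u_aF_a,\qquad F_a\in\mathcal N,\nonumber
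\end{equation}
where $F_*$ comes from the contexts without $u$. For any map $\alpha$ from the labels $k$ to the outcomes of $u$, the substitution $x_u=\alpha(k)$ gives a witness for the new family, with operator
\begin{equation}
F^\alpha=F_*+\sum_kZ_kF_{\alpha(k)}.\nonumber
\end{equation}

Draw the values $\alpha(k)$ independently with probabilities $q(\cdot|k)$. By (\ref{fact}) the mean of $\Tr F^\alpha$ is $\Tr F$. If the new family is tame, then either $\Tr F>0$, or $F^\alpha=0$ for every $\alpha$ of positive probability. In the second case fix one such $\alpha$. Changing it at a single $k$ shows that $Z_kF_a=Z_kF_{\alpha(k)}$ whenever $Z_kP^u_a\neq0$. Therefore
\begin{equation}
F=F_*+\sum_{k,a}P^u_aZ_kF_{\alpha(k)}=F^\alpha=0,\nonumber
\end{equation}
which proves (C).

We call a graph \emph{reduced} if it has no simplicial and no dominated vertex. We call it \emph{elementary} if, by deleting simplicial vertices one at a time, it can be turned into a graph with at most five vertices that is not a pentagon. Chordal graphs are elementary. Conversely, an elementary graph without squares is chordal, since a simplicial vertex lies on no induced cycle of length four or more. Here is the classification we need.

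(D) \emph{Let $G$ be reduced. If $G$ has at most seven vertices, then $G-K$ is chordal for some clique $K$. If $G$ has eight vertices, then one of the following holds:}

\emph{(a) $G-K$ is elementary for some clique $K$;}

\emph{(b) $G$ has a square and no triangle, and it has two disjoint edges such that deleting their four ends leaves a graph with all degrees at most one.}

Suppose first that $G$ is nonempty and has neither triangles nor squares. All degrees are at least two, because no vertex is simplicial. If all of them equal two, then $G$ is a single cycle, since two cycles would need ten vertices, and we delete one vertex.

Otherwise some vertex $v$ has degree at least three. Let $W$ be the set of vertices outside $N(v)\cup\{v\}$, so that $|W|\leq4$. Each neighbor of $v$ has a neighbor in $W$, and no two share one. Hence we can choose $u\in N(v)$ such that every other neighbor of $v$ has exactly one neighbor in $W$. The set $W$ is too small to contain a cycle, so $G-\{u,v\}$ is a forest.

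Next, suppose that $G$ has no triangle but has a square $1234$. Since 1 is not dominated by 3, it has a neighbor $1'$ that is not adjacent to 3. This vertex lies outside the square, and it is not adjacent to 2 or 4, as that would create a triangle. In the same way we obtain $2',3',4'$. The only neighbor of $i'$ on the square is $i$, so these vertices are distinct and $G$ has eight vertices.

If $i'$ and $j'$ are adjacent for some edge $ij$ of the square, we may assume that they are $3'$ and $4'$. Deleting the ends of $12$ and $3'4'$ leaves only the edge $34$ and possibly $1'2'$. If there is no such pair, deleting the ends of $12$ and $34$ leaves at most the edges $1'3'$ and $2'4'$. In both cases (b) holds.

Finally, let $G$ contain a triangle $T=\{t_1,t_2,t_3\}$, and assume that no clique $K$ has the required property. Graphs with at most three vertices are chordal, and those with at most four are elementary. Hence $G$ has seven or eight vertices and no clique of size four. Moreover, deleting any triangle leaves a square in the first case and a pentagon in the second.

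Let $Q=G-T$. Suppose that $w\in Q$ has two neighbors in $T$, say $t_1$ and $t_2$. Then $w$ is not adjacent to $t_3$. Deleting the triangle $\{w,t_1,t_2\}$ leaves a cycle, so $t_3$ is adjacent to both ends of the path $Q-w$. But then $w$ is dominated by $t_3$. Thus each vertex of $Q$ has at most one neighbor in $T$, which we call its label.

If $Q$ is a square, opposite vertices do not dominate each other, so both have labels and the labels differ. There are only three labels, so two adjacent vertices share one. The other two vertices form a clique whose deletion leaves two triangles joined at a vertex. This graph is chordal, contrary to our assumption.

If $Q$ is a pentagon, we choose three consecutive vertices $w_1,w_2,w_3$ as follows. If some vertex has no label, we take it as $w_1$. Otherwise two vertices share a label, and we take a consecutive triple containing both. The other two vertices of $Q$ form a clique $K$. In either case some vertex of $T$ labels none of the $w_i$, so it is simplicial in $G-K$. Its deletion leaves five vertices, among which either $w_1$ has degree one or $w_2$ has degree three. They do not form a pentagon, so $G-K$ is elementary. This contradiction completes the proof of (D).

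We can now prove (I). Suppose that it fails in dimension $d$. Among the counterexamples take one with the fewest measurements and, subject to that, the most edges. By (B) and (C) its graph is reduced. If it has at most seven vertices, (D) and (A) show that the family is tame.

This leaves eight measurements on a qutrit. Two noncommuting measurements on $\mathbb{C}^3$ generate either $M_3(\mathbb{C})$ or $M_2(\mathbb{C})\oplus\mathbb{C}$. Both algebras have a commutative commutant, so $G$ contains no square. Therefore (a) holds, the elementary graph $G-K$ is chordal, and (A) applies again. This establishes (I), and with it (\ref{main}).

We turn to KS contradictions. Call an assignment \emph{admissible} if $P_{x_C}\neq0$ for every context $C$. Such an assignment respects every functional relation between compatible observables, and a KS contradiction is a family that has none. In the following statement the Hilbert space $H$ may be infinite-dimensional.

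(II) \emph{Every family of at most eight measurements has an admissible assignment.}

We first show that if $G$ is elementary, then for every vector $\psi\neq0$ there is an assignment with
\begin{equation}\label{vec}
P_{x_C}\psi\neq0\quad\text{for all contexts } C.
\end{equation}
Such an assignment can always be extended to a simplicial vertex $u$, because the vectors $P^u_aP_{x_{N(u)}}\psi$ sum to a nonzero vector. We may therefore assume that $G$ is nonempty, has at most five vertices, is not a pentagon and has no simplicial vertex. Then $G$ contains a square $1234$. A fifth vertex, if present, has two nonadjacent neighbors, which we may take to be 1 and 3. Thus 1 and 3 commute with all the remaining measurements.

We can now argue as in the proof that a player with two questions cannot take part in bipartite pseudo-telepathy \cite{GMS}. Choose $x_1$ and $x_3$ such that the linear functional
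\begin{equation}
\omega(X)=\langle\psi|P^1_{x_1}XP^3_{x_3}|\psi\rangle\nonumber
\end{equation}
has $\omega(\openone)\neq0$. If vertex 5 is present, choose $x_5$ with $\omega(P^5_{x_5})\neq0$. For $i=2,4$ choose $x_i$ with $\omega(P^5_{x_5}P^i_{x_i})\neq0$ if $i$ is adjacent to 5, and with $\omega(P^i_{x_i})\neq0$ otherwise. Each choice is possible because the candidate values have a nonzero sum. Now $\omega(P_{x_D})\neq0$ for every maximal clique $D$ of $G-\{1,3\}$. This gives (\ref{vec}) for $D\cup\{1\}$ and $D\cup\{3\}$, and hence for all contexts.

Suppose that (II) fails. Again take a counterexample with the fewest measurements and then the most edges. It has no simplicial vertex, since admissible assignments extend to such a vertex in the same way.

It has no dominated vertex either. Suppose that $u$ is dominated by $v$, and let $\mathcal M$ be the algebra of bounded operators that commute with the projectors of $N(u)$. Let $R_a$ project onto the closed span of $\mathcal MP^u_aH$. This subspace is invariant under $\mathcal M$ and under the projectors of $N(u)$. Hence $R_a$ commutes with $\mathcal M$ and belongs to it. In particular the $R_a$ commute with each other, with $v$ and with $N(u)$.

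Since $R_a\geq P^u_a$, the nonzero operators among $Z_a=R_a\prod_{b<a}(\openone-R_b)$ form a measurement. Putting it in place of $u$ adds an edge, so the new family has an admissible assignment. For an outcome $y$ of a context inside $N(u)$, the equation $P_yP^u_a=0$ implies $P_yR_a=0$ and then $P_yZ_a=0$. The same assignment is therefore admissible for the old family, a contradiction.

So the graph is reduced and (D) applies. If $G-K$ is elementary, choose an outcome $y$ of $K$ with $P_y\neq0$ and a nonzero $\psi$ in its range. Set $x_K=y$ and assign the other outcomes by (\ref{vec}). Then $P_{x_C}\psi=P_{x_{C\setminus K}}\psi\neq0$ for every context $C$.

In case (b), choose outcomes $y$ and $z$ of the two distinguished edges with $P_yP_z\neq0$. Each component of the remaining graph is a context, so it has an outcome $s$ with $P_yP_sP_z\neq0$. Then $P_yP_s$ and $P_sP_z$ are nonzero as well. If the projectors assigned to the ends of some edge were orthogonal, one of the products $P_yP_z$, $P_yP_s$, $P_sP_z$ would vanish. As $G$ has no triangles, the assignment is admissible. This proves (II).

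These results bear on the question, raised in Ref.~\cite{KK}, of how practically state-independent tests differ from truly state-independent ones. Imagine that Alice sends Bob many copies of a state $\rho\neq\openone/d$, with $d\geq4$. He does not need to know $\rho$ in order to use (\ref{ineq}), since his test fails only on the hyperplane $\Tr(\rho S)=0$. The function $U\mapsto\Tr(\rho USU^\dagger)$ is real analytic on the connected group $U(d)$, and by (\ref{viol}) it is not identically zero. A Haar-random orientation, chosen once, thus gives a violation with probability one. With seven measurements he fails on a whole ball of states, even if he knows $\rho$ exactly. To obtain a KS contradiction he needs nine.

In conclusion, practically state-independent contextuality takes exactly eight measurements when $d\geq4$, the qutrit test of Ref.~\cite{KK} is optimal, and no KS contradiction has fewer observables than the Peres-Mermin square. One case remains open. For $d\geq4$, statement (I) and the padded Peres-Mermin inequality show that the least number of measurements for which $\openone/d$ itself is contextual is eight or nine. By (II), an example with eight would have to possess admissible assignments, as the Yu-Oh set \cite{YO} does. We do not know whether one exists.

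\end{document}
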